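\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title[Fronts for nonlocal dispersion]{Fronts for nonlocal dispersion and the undular bore of the Benjamin--Ono--Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scalar conservation law with convex flux is regularized by dissipative and dispersive Fourier multipliers. We prove that every admissible shock has a traveling front profile, with no restriction on its amplitude or on the size, sign and order of the dispersion. In particular, the Benjamin--Ono--Burgers equation has steady bores for every viscosity. These bores have tails of order $1/|x|$ and are never monotone. As the viscosity vanishes they converge to the modulated wave train predicted by Whitham theory, and their leading crests approach the rescaled zeros of the Airy function.
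\end{abstract}

\maketitle

\section{Introduction}

We consider the regularized conservation law
\begin{equation}\label{pde}
u_t+f(u)_x=\partial_x Lu,\qquad x\in\R,
\end{equation}
where the flux $f$ is strictly convex and $L$ is a Fourier multiplier with symbol $\ell(\xi)$. The imaginary part of $\ell$ describes dissipation and the real part describes dispersion. A front is a traveling wave $u=\phi(x-ct)$ with
\begin{equation}\label{bc}
\lim_{x\to\pm\infty}\phi(x)=u_\pm,\qquad u_->u_+ .
\end{equation}

Our main example is the Benjamin--Ono--Burgers equation
\begin{equation}\label{bob}
u_t+(u^2)_x=\beta\,|\partial|u_x+\nu\,u_{xx},\qquad \beta\neq0,\quad \nu>0,
\end{equation}
where $|\partial|$ has the symbol $|\xi|$. It adds viscosity to the model of Benjamin and Ono \cite{Ben,Ono} for long internal waves in a deep fluid, and its fronts represent undular bores.

If $L$ is a differential operator, fronts are heteroclinic orbits of an ODE. Bona and Schonbek \cite{BS} treated the KdV--Burgers equation in the phase plane, and equations of higher order can be handled by topological methods \cite{Mock,Con}. Existence is also known for several nonlocal operators with additional structure. These include one-sided fractional derivatives \cite{ACH} and fractional diffusion without dispersion \cite{Chm}. The Conley--Floer theory of Bakker and van den Berg \cite{BvdB} yields large fronts for bounded and exponentially localized couplings. The operator $|\partial|$ is two-sided and unbounded, and its kernel decays only algebraically, so none of these results applies to \eqref{bob}.

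For general dispersion the existence of fronts has so far been a hypothesis. It is assumed in the stability theory of Barker, Bronski, Hur and Yang \cite{BBHY}. It is also assumed by Stanislavova and Stefanov \cite{SS}, who list \eqref{bob} among the physically relevant cases and point out the difficulty of the existence problem. For small $\nu$, Matsuno, Shchesnovich, Kamchatnov and Kraenkel \cite{MSKK} derived an explicit approximation of the steady bore of \eqref{bob} by formal Whitham averaging. To our knowledge, neither this approximation nor the existence of the bore has been proved.

This paper settles both questions. We obtain existence for a large class of symbols by approximating $\ell$ with polynomials, and the essential point is a set of bounds that uses the dispersion only near $\xi=0$. For \eqref{bob} we then write the profile equation as a fixed point problem for a positive convolution operator. This gives the exact tails. Together with a monotone quantity, which we call the pressure, it also determines the limit of small viscosity. We confirm the wave number and envelope found in \cite{MSKK}, and we resolve the leading edge, where averaging breaks down. There the bore consists of solitons at distances of order $\nu^{-1/3}$. They form the equilibrium of a semi-infinite Calogero--Moser chain under a constant force, and we show that this equilibrium is given by the zeros of the Airy function. Airy zeros were found earlier by Blackstone, Miller and Mitchell \cite{BMM} at the soliton edge of the inviscid, time-dependent Benjamin--Ono dispersive shock. Their analysis rests on an explicit solution formula, which is not available here.

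\subsection*{Outline of the paper:}
Section \ref{sec:form} contains the profile equation and the main results. Section \ref{sec:pre} provides a priori estimates, which are used in Section \ref{sec:ex} to construct fronts. Section \ref{sec:dec} deals with the tails and the pressure of Benjamin--Ono--Burgers fronts, and Section \ref{sec:lim} with the limit of small viscosity. Three auxiliary propositions are proved in Section \ref{sec:aux}.

\section{Problem formulation}\label{sec:form}

\subsection{Nonlocal equation for traveling waves}
We use $\hat v(\xi)=\int e^{-\iu\xi x}v(x)\dd x$ and denote by $\sA$ the Wiener algebra of Fourier transforms of integrable functions, with norm $\|\hat v\|_{\sA}=\|v\|_{L^1}$. We make two assumptions on the symbol.
\begin{itemize}
\item[(H1)] $\ell(0)=0$, $\ell(-\xi)=\overline{\ell(\xi)}$, and $\theta\ell\in\sA$ for every $\theta\in C_c^\infty(\R)$.
\item[(H2)] The function $\sigma(\xi):=\xi\im\ell(\xi)$ is positive for $\xi\ne0$, and there are $c_0>0$ and $\alpha>1$ such that $\sigma(\xi)\ge c_0|\xi|^\alpha$ for $|\xi|\geq1$.
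\end{itemize}
The last condition in (H1) holds for locally Lipschitz symbols, and for $|\xi|^s$ and $\iu\,\mathrm{sgn}(\xi)|\xi|^s$ with any $s>0$.

The speed of a front is $c=(f(u_-)-f(u_+))/(u_--u_+)$, and one integration of \eqref{pde} gives
\begin{equation}\label{tw}
L\phi=g(\phi),\qquad g(u):=f(u)-f(u_+)-c\,(u-u_+).
\end{equation}
By strict convexity, $g$ has exactly the two zeros $u_\pm$. They are simple, $g$ is negative between them, and $g(u)\ge c_1|u|-c_2$ for some $c_1,c_2>0$.

Let $\cB$ be the space of functions $\chi$ with $\hat\chi\in C_c^\infty(\R)$. By (H1) we have $L\chi\in L^1$ for $\chi\in\cB$. A bounded continuous function $\phi$ is called a solution of \eqref{tw} if
\begin{equation}\label{weak}
(L\chi)*\phi=\chi*g(\phi)\qquad\text{for all }\chi\in\cB,
\end{equation}
and it is called a \emph{front} if it also satisfies \eqref{bc}.

\subsection{Renormalization and inviscid limit}
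In \eqref{bob} we can assume $\beta>0$, by means of the reflection $(x,u)\mapsto(-x,-u)$. A Galilean transformation and a rescaling then lead to $u_-=1$, $u_+=0$ and $c=1$. Writing $u$ for the profile, we arrive at
\begin{equation}\label{bo}
u+|\partial|u+\eps u'=u^2,\qquad \eps=\nu/\beta .
\end{equation}
For $\eps=0$ this equation has Benjamin's solutions \cite{Ben}
\begin{equation}\label{Uk}
U_k(x)=\frac{k^2}{1-\sqrt{1-k^2}\,\cos kx}\quad(0<k\le1),\qquad U_0(x)=\frac{2}{1+x^2}.
\end{equation}
The wave $U_k$ oscillates between $1\pm\sqrt{1-k^2}$. It is constant for $k=1$ and converges locally to the soliton $U_0$ as $k\to0$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:ex}
Let $f\in C^2(\R)$ be strictly convex and let $\ell$ satisfy {\rm(H1)} and {\rm(H2)}. Then \eqref{tw} has a front $\phi$ for any $u_->u_+$. If $f$ is smooth and $\inf_{\xi\neq0}\sigma(\xi)/\xi^2>0$, then $\phi$ can be chosen with $\phi'\in H^m(\R)$ for all $m$.
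\end{theorem}

\begin{theorem}\label{thm:tail}
For every $\eps>0$, equation \eqref{bo} has a front from $1$ to $0$. Every such front is smooth and positive, and it satisfies
\[
\lim_{x\to+\infty}x\,u(x)=\frac1\pi,\qquad \lim_{x\to-\infty}|x|\,\bigl(u(x)-1\bigr)=\frac1\pi .
\]
In particular, it is not monotone.
\end{theorem}

A \emph{crest} of a front is a local maximum point at which $u>3/2$. We denote the zeros of the Airy function $\Ai$ by $z_1>z_2>\dots$ and set
\[
\kappa(X)=\sqrt{1-e^{2X}}\quad\text{for }X<0,\qquad \kappa(X)=0\quad\text{for }X\ge0 .
\]

\begin{theorem}\label{thm:lim}
Let $\eps_n\to0$ be positive and let $u_n$ be any front of \eqref{bo} with $\eps=\eps_n$. For fixed $j$ and large $n$, the $j$th crest from the right $x_{j,n}$ is well defined. Translate $u_n$ so that $x_{1,n}=0$. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item For every $T>0$,
\[
\sup_{x\in\R}\ \inf_{y\in\R}\ \max_{|t|\le T}\,\bigl|u_n(x+t)-U_{\kappa(\eps_nx)}(y+t)\bigr|\to0 .
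\]
\item For every $j$ we have $u_n(x_{j,n}+\cdot)\to U_0$ in $C^\infty_{\rm loc}$ and
\[
\eps_n^{1/3}\,x_{j,n}\to 2^{1/3}\,(z_j-z_1).
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
\begin{enumerate}
\item Theorem \ref{thm:ex} covers the viscous versions of the fractional KdV equations of every positive order and of the intermediate long wave, Benjamin, Kawahara and Whitham equations. The viscosity may be replaced by any dissipation $|\partial|^\alpha$ with $\alpha>1$. Dissipation of order $\alpha\le1$ is not covered.
\item By part (1) of Theorem \ref{thm:lim}, the bore oscillates between $1\pm e^{\eps x}$ for $x<0$, and its maximum tends to twice the jump. This agrees with the wave number and amplitude in \cite[(41)--(42)]{MSKK}.
\item Theorem \ref{thm:tail} shows that the moment condition $\int|x||\phi'|\dd x<\infty$ of \cite{BBHY,SS} fails for every front of \eqref{bob}.
\item We do not prove uniqueness or stability. Theorems \ref{thm:tail} and \ref{thm:lim} hold for all fronts and do not depend on uniqueness.
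\end{enumerate}
\end{remark*}

\section{Preliminaries}\label{sec:pre}

\subsection{Approximation of the symbol}
Let $\ell$ satisfy (H1) and (H2). We call a sequence of symbols $\ell_n$ satisfying (H1) \emph{admissible} if $\theta\ell_n\to\theta\ell$ in $\sA$ for all $\theta\in C_c^\infty$, and if $\sigma_n(\xi)=\xi\im\ell_n(\xi)$ is nonnegative with
\begin{equation}\label{adm}
\sigma_n(\xi)\ge\tfrac12\min\{\sigma(\xi),|\xi|^\alpha\}\qquad\text{for }|\xi|\ge1/n .
\end{equation}
The constant sequence $\ell_n=\ell$ is admissible. The next result is proved in Section \ref{sec:aux}.

\begin{proposition}\label{prop:poly}
There is an admissible sequence $\ell_n(\xi)=p_n(\iu\xi)$, where $p_n$ is a real polynomial of odd degree and $\inf_{\xi\ne0}\sigma_n(\xi)/\xi^2>0$ for each $n$.
\end{proposition}

\subsection{A priori estimates}
For a bounded function $\phi$ we define the dissipation
\[
\cD(\phi)=\frac1{2\pi}\int_{\R\setminus\{0\}}\sigma\,|\hat\phi|^2\dd\xi ,
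\]
with $\cD(\phi)=\infty$ unless $\hat\phi$ is locally square integrable on $\R\setminus\{0\}$. We write $L_n$ and $\cD_n$ for the objects associated with $\ell_n$, and we put $E=-\int_{u_+}^{u_-}g(u)\dd u>0$.

\begin{lemma}\label{lem:apriori}
Let $(\ell_n)$ be admissible. For large $n$, all solutions of $L_n\phi=g(\phi)+s$ with a constant $s\ge0$ and $\cD_n(\phi)\le E$ have a common bound $M$ and a common modulus of continuity. Moreover, for each $\delta>0$ there is $N_\delta$ such that, for $s=0$ and large $n$, the set $\{x:|g(\phi(x))|>\delta\}$ has measure at most $N_\delta$.
\end{lemma}

\begin{proof}
Fix $\chi,\rho\in\cB$ with $\chi\ge0$, $\int\chi=1$ and $\hat\rho=1$ on $[-1,1]$. Write $\chi_R=R^{-1}\chi(\cdot/R)$, and likewise $\rho_S$. For large $R$ we have $L\chi_R=(L\rho)*\chi_R$, where $L\rho\in L^1$ has integral $\ell(0)=0$. Hence
\[
\lim_{R\to\infty}\ \lim_{n\to\infty}\|L_n\chi_R\|_{L^1}=\lim_{R\to\infty}\|L\chi_R\|_{L^1}=0 .
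\]
Let $m=\|\phi\|_\infty$ and split $\phi=\rho_S*\phi+r$. The first term has derivative bounded by $Cm/S$. Since $\hat r$ is supported in $|\xi|\ge1/S$, condition \eqref{adm} gives $\|r\|_{H^{\alpha/2}}\le C_S$ for $n\ge S$. As $\alpha>1$, this also bounds a H\"older norm of $r$. The splitting yields
\begin{equation}\label{osc}
\int\chi_R(y)\,|\phi(x)-\phi(x-y)|\dd y\le \frac{CmR}{S}+|r(x)|+(\chi_R*|r|)(x).
\end{equation}
On the other hand, \eqref{weak} and the lower bound for $g$ imply
\[
c_1\,\chi_R*|\phi|\le c_2+m\,\|L_n\chi_R\|_{L^1}.
\]
Choose $R$ with $\|L\chi_R\|_{L^1}<c_1/4$ and then $S$ with $CR/S\le1/4$. For large $n$ we obtain $m\le c_2/c_1+m/2+C_S$, which bounds $m$. The splitting then gives the modulus of continuity.

Now let $s=0$ and $\delta>0$. Choose $R$ so large that $|\chi_R*g(\phi)|\le\delta/4$ for large $n$, and then take $S$ large. Since $g$ is Lipschitz on $[-M,M]$, estimate \eqref{osc} gives $|g(\phi)|\le\delta/2+C(|r|+\chi_R*|r|)$. The last term is bounded in $L^2$, and Chebyshev's inequality concludes the proof.
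\end{proof}

\section{Existence of fronts using a Conley index argument}\label{sec:ex}

\subsection{Polynomial symbols}
The following continuation argument is classical, see \cite{Con,Mock}. We use three facts from \cite{Con}. The index is constant along a continuous family of flows with a common isolating neighborhood. The empty set has trivial index. A set consisting of two hyperbolic equilibria has the index of a wedge of two pointed spheres, which is not trivial.

\begin{lemma}\label{lem:ode}
Let $\ell(\xi)=p(\iu\xi)$, where $p$ is a real polynomial of degree $2m+1$ with $p(0)=0$ and $\inf_{\xi\neq0}\sigma(\xi)/\xi^2>0$. Then \eqref{tw} has a front with $\cD(\phi)=E$.
\end{lemma}

\begin{proof}
For $s\ge0$ we regard $p(\partial)\phi=g(\phi)+s$ as an ODE for $(\phi,\dots,\phi^{(2m)})\in\R^{2m+1}$. The even and positive polynomial $\sigma(\xi)/\xi^2$ equals $|q(\iu\xi)|^2$ for a real polynomial $q$ without zeros on the imaginary axis. The odd part of $p$ is therefore $\lambda q(\lambda)q(-\lambda)$. Since $\phi'\phi^{(2j)}$ is a total derivative for $j\geq1$, the product rule gives
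\[
\phi'\,p(\partial)\phi=\bigl(q(\partial)\phi'\bigr)^2+\tfrac{\mathrm d}{\mathrm dx}Q(\phi',\dots,\phi^{(2m)})
\]
with a quadratic form $Q$. If $G_s$ is a primitive of $g+s$, then $H=G_s(\phi)-Q$ satisfies $H'=(q(\partial)\phi')^2$ along orbits.

If $H$ is constant on a bounded complete orbit, then $\phi'$ is a bounded solution of $q(\partial)\phi'=0$ and hence vanishes. There are at most two equilibria, so every bounded complete orbit converges at both ends. If it is not constant, it runs from the larger zero of $g+s$ to the smaller one, because $H$ increases. In this case $\cD(\phi)=\|q(\partial)\phi'\|_{L^2}^2$ is the increment of $G_s$. This increment is at most $E$, and it equals $E$ for $s=0$.

Fix $s_0>-\min g$. Lemma \ref{lem:apriori}, applied to the constant sequence, bounds $\phi$ on all bounded complete orbits with $0\le s\le s_0$. The equation and the Landau--Kolmogorov inequalities then bound $\phi',\dots,\phi^{(2m)}$. A large ball is thus an isolating neighborhood for all these $s$. For $s=s_0$ there is no equilibrium and hence no bounded orbit, so the index is trivial.

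For $s=0$ both equilibria are hyperbolic, since $p(0)=0\ne g'(u_\pm)$ and $\im p(\iu\xi)\ne0$ for real $\xi\ne0$. They cannot form the whole invariant set, and a connecting orbit must exist.
\end{proof}

\subsection{Existence of fronts}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take $\ell_n$ from Proposition \ref{prop:poly} and the corresponding fronts $\phi_n$ from Lemma \ref{lem:ode}. For $0<\delta<-\min g$, the set $\{|g|\le\delta\}$ consists of two disjoint compact intervals $I_\pm\ni u_\pm$. By Lemma \ref{lem:apriori}, the $\phi_n$ are bounded and uniformly equicontinuous, and the sets $\{|g(\phi_n)|>\delta/2\}$ have bounded measure. The sets $\{|g(\phi_n)|>\delta\}$ are therefore covered by a bounded number of unit intervals.

We pass to a subsequence and merge intervals whose distance stays bounded. This gives $T$, $N$ and points $y_n^1<\dots<y_n^N$ with $y_n^{i+1}-y_n^i\to\infty$, such that $\phi_n(x)\in I_-\cup I_+$ outside the intervals $[y_n^i-T,y_n^i+T]$. On each complementary interval $\phi_n$ stays in one of $I_\pm$. It stays in $I_-$ on the first and in $I_+$ on the last. Along a further subsequence there is hence a fixed $i$ such that $\phi_n$ switches from $I_-$ to $I_+$ across the $i$th interval, and $\phi_n(y_n^i+\cdot)$ converges locally uniformly to some $\phi$. We have $\phi(x)\in I_-$ for $x<-T$ and $\phi(x)\in I_+$ for $x>T$.

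The function $\phi$ satisfies \eqref{weak}, because $L_n\chi\to L\chi$ in $L^1$. Weak lower semicontinuity on compact subsets of $\R\setminus\{0\}$ gives $\cD(\phi)\le E$. By Lemma \ref{lem:apriori} for the constant sequence, $\phi$ is uniformly continuous and $\{|g(\phi)|>\delta'\}$ has finite measure for every $\delta'>0$. Thus $g(\phi(x))\to0$ as $|x|\to\infty$, and \eqref{bc} follows.

Finally, let $\sigma(\xi)\ge c_3\xi^2$ with $c_3>0$. Then $\cD(\phi)<\infty$ shows that $\phi'$ is the sum of an $L^2$ function and a polynomial. The polynomial vanishes because $\phi$ is bounded. Differentiating \eqref{weak} gives $\ell\,\widehat{\phi'}=(g'(\phi)\phi')^\wedge$. Since $|\ell(\xi)|\ge c_3|\xi|$, induction yields $\phi'\in H^m$ for all $m$ if $f$ is smooth.
\end{proof}

\section{Decay rates and pressure}\label{sec:dec}

From now on we study \eqref{bo}, where $\ell(\xi)=|\xi|+\iu\eps\xi$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. We set $\omega(x)=1/(1+x^2)$.

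\subsection{Properties of the convolution operator}
For $\mu>0$, the function $1/(\mu+\ell)$ is the Fourier transform of
\[
K_\mu(x)=\frac1\pi\int_0^\infty\frac{t\,e^{-\mu t}}{t^2+(x-\eps t)^2}\dd t .
\]
For $\eps$ in a bounded interval $[0,\eps_0]$, the denominator is comparable to $t^2+x^2$. Hence
\begin{equation}\label{kernel}
\omega(x)\lesssim K_\mu(x)\lesssim\omega(x)+\log_+(1/|x|)\qquad\text{for }\mu\in\{\tfrac12,1\}.
\end{equation}
We abbreviate $K=K_1$ and note that $\int K=1$.

\begin{lemma}\label{lem:reg}
Every bounded solution of \eqref{bo} with $0\le\eps\le\eps_0$ satisfies
\begin{equation}\label{fix}
u=K*u^2 .
\end{equation}
It is smooth, and it is positive unless it vanishes identically. Moreover, $\|u^{(m)}\|_\infty\le C_m$ for all $m\ge0$, where $C_m$ depends only on $m$ and $\eps_0$.
\end{lemma}

\begin{proof}
Convolving \eqref{weak} with $K$ gives \eqref{fix} and hence positivity. The kernel $K$ is integrable, and $\hat K$ is a symbol of order $-1$ on $|\xi|\geq1$, uniformly in $\eps$. Convolution with $K$ therefore gains one derivative in the H\"older--Zygmund scale. By \eqref{fix}, all derivatives of $u$ are bounded in terms of $\|u\|_\infty$, and \eqref{bo} holds pointwise with
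\[
|\partial|u(x)=\frac1\pi\int_0^\infty\frac{2u(x)-u(x+p)-u(x-p)}{p^2}\dd p .
\]
We test \eqref{bo} with $\omega(x-\cdot)$. Since $|\partial|\omega=(1-x^2)\omega^2$ and $|\omega'|\le\omega$, we obtain $\omega*u^2\lesssim\omega*u\lesssim(\omega*u^2)^{1/2}$, and so $\omega*u^2\lesssim1$. Splitting the integral in \eqref{fix} at distance $r\leq 1$ gives
\[
u(x)\le C\,\|K\|_{L^2(-r,r)}\|u\|_\infty+C_r .
\]
For small $r$ the first term can be absorbed.
\end{proof}

\subsection{Decay rates}
We invert the linearization at each end state separately and then improve the decay by iteration. The same scheme is used in \cite{HJM} for lattice fronts with exponential tails.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Existence follows from Theorem \ref{thm:ex}, and smoothness and positivity from Lemma \ref{lem:reg}.

For $\eps>0$ the function $\ell-1$ has no real zero. Let $K_-\in L^2$ have the Fourier transform $1/(\ell-1)$. For $Q\in\{K,K_-\}$, the function $\hat Q$ is continuous and $\hat Q'$ jumps by $-2$ at the origin. Thus $\hat Q''$ is the sum of $-2\delta_0$ and an integrable function. It follows that $x^2Q(x)$ is bounded and tends to $1/\pi$ as $|x|\to\infty$. In particular, $Q\in L^1$.

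The function $v=u-1$ satisfies $(L-1)v=v^2$, that is, $v=K_-*v^2$. After a reflection in the case of $v$, both tails are described by a bounded function $w$ with
\[
w=Q*w^2,\qquad w(+\infty)=0,\qquad w^2(-\infty)=1 .
\]
Let $m(r)=\sup_{x\ge r}|w(x)|$. For large $r$ we have
\[
m(2r)\le\|Q\|_{L^1}\,m(r)^2+C/r\le m(r)/4+C/r,
\]
so $r\,m(r)$ is bounded. Splitting at $y=x/2$ now shows that $\int_0^\infty Q(x-y)w^2(y)\dd y=O(x^{-2})$ as $x\to+\infty$. On the other hand, $x\int_{-\infty}^0Q(x-y)w^2(y)\dd y\to1/\pi$. Hence $x\,w(x)\to1/\pi$.
\end{proof}

\subsection{The pressure}
With $\Delta_\pm(p)=u(x\pm p)-u(x)$ we define
\begin{equation}\label{Pi}
\Pi(x)=\frac{u(x)^2}{2}-\frac{u(x)^3}{3}+\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{\Delta_+(p)\,\Delta_-(q)}{(p+q)^3}\dd p\dd q .
\end{equation}
This is a form of the Hamiltonian of Cabr\'e and Sol\`a-Morales \cite{CSM} that avoids the harmonic extension. The integrand is dominated by the integrable function $C\min(1,p)\min(1,q)\,(pq)^{-3/2}$. Therefore $\Pi(x)$ is continuous under pointwise convergence of functions $u$ that are bounded in $W^{1,\infty}$. We write $\langle\cdot\rangle$ for the mean over a period.

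\begin{lemma}\label{lem:Pi}
Every bounded solution of \eqref{bo} satisfies $\Pi'=-\eps\,(u')^2$. For a front, $\Pi$ decreases from $1/6$ to $0$. For $\eps=0$ and $u=U_k$ we have $\Pi\equiv k^3/6$. Moreover,
\[
\langle (U_k')^2\rangle=\tfrac12k(1-k^2)\quad(k>0),\qquad \int_\R (U_0')^2=\pi,\qquad\int_\R U_0=2\pi .
\]
\end{lemma}

\begin{proof}
We can differentiate under the integral in \eqref{Pi}, and
\[
\partial_x(\Delta_+\Delta_-)=(\partial_p-\partial_q)(\Delta_+\Delta_-)-u'(x)\,(\Delta_++\Delta_-).
\]
The first term integrates to zero along each segment $p+q=r$, since $\Delta_+\Delta_-$ vanishes at both ends. The derivative of the double integral is therefore
\[
-u'(x)\int_0^\infty\frac1{r^3}\int_0^r\bigl(\Delta_+(p)+\Delta_-(p)\bigr)\dd p\dd r=\frac\pi2\,u'(x)\,|\partial|u(x).
\]
Thus $\Pi'=u'(u-u^2+|\partial|u)=-\eps(u')^2$. The limits of $\Pi$ for a front and its value for $U_0$ follow from the continuity property above. The two integrals for $U_0$ are elementary.

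Let $k>0$ and $\Gamma(r)=\langle U_k\,U_k(\cdot+r)\rangle-\langle U_k^2\rangle$. This function is bounded and $O(r^2)$ at zero. The mean of $\Delta_+\Delta_-$ is $\Gamma(p+q)-\Gamma(p)-\Gamma(q)$, so the double integral has the mean
\[
\int_0^\infty\frac1{r^3}\Bigl(r\,\Gamma(r)-2\int_0^r\Gamma\Bigr)\dd r=\Bigl[\frac1{r^2}\int_0^r\Gamma\Bigr]_0^\infty=0 .
\]
Next, $U_k=k\sum_{m\in\mathbb Z}\varrho^{|m|}e^{\iu mkx}$ with $\varrho^2=(1-k)/(1+k)$. This gives $\langle U_k\rangle=\langle U_k^2\rangle=k$ and $\langle U_k|\partial|U_k\rangle=\langle(U_k')^2\rangle=k(1-k^2)/2$. The equation yields $\langle U_k^3\rangle=k+k(1-k^2)/2$, and hence $\Pi=\langle U_k^2/2-U_k^3/3\rangle=k^3/6$.
\end{proof}

\section{The limit of small viscosity}\label{sec:lim}

In this section $\eps=\eps_n\to0$ and $u=u_n$ are as in Theorem \ref{thm:lim}. We suppress the index $n$ and assume that it is large. Implicit constants do not depend on $n$. We need two rigidity results, both proved in Section \ref{sec:aux}. The first is due to Amick and Toland \cite{AT}.

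\begin{proposition}\label{prop:AT}
Every bounded solution of \eqref{bo} with $\eps=0$ is either zero or a translate of $U_k$ for some $k\in[0,1]$.
\end{proposition}

\begin{proposition}\label{prop:CM}
Let $s_1>s_2>\dots$ satisfy $s_j-s_{j+1}\asymp j^{-1/3}$ and
\begin{equation}\label{CM}
\sum_{i\le j<l}\frac1{(s_i-s_l)^3}=\frac j8\qquad\text{for all }j\ge1 .
\end{equation}
Then $s_j-s_1=2^{1/3}(z_j-z_1)$ for all $j$.
\end{proposition}

\subsection{Local limits and crests}
Lemmas \ref{lem:reg} and \ref{lem:Pi} and Proposition \ref{prop:AT} give the following compactness property.
\begin{itemize}
\item[(C)] If $\Pi(y_n)\to k^3/6$, then a subsequence of $u(y_n+\cdot)$ converges in $C^\infty_{\rm loc}$. The limit is a translate of $U_k$, or possibly zero if $k=0$.
\end{itemize}
Choose $x_*$ with $\Pi(x_*)=1/48$, which corresponds to $k=1/2$. For $k\le1/2$, the critical points of $U_k$ with height at least $3/2$ are nondegenerate maxima. They are higher than $3/2$ and at least $4\pi$ apart. Such maxima persist, and are locally unique, under $C^2$ perturbations. Each of the following statements therefore follows from (C) by contradiction.
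\begin{itemize}
\item[(a)] The crests in $[x_*,\infty)$ have mutual distance at least $1$. We label them $x_1>\dots>x_J$ and set $d_j=x_j-x_{j+1}$. We have $x_J-x_*\lesssim1$.
\item[(b)] Every $x\ge x_*$ with $u(x)\ge1/2$ lies within a bounded distance of a crest.
\item[(c)] For any sequence $j=j_n<J$, we have $d_j\to\infty$ if and only if $\Pi(x_j)\to0$. In that case $u(x_j+\cdot)\to U_0$ in $C^\infty_{\rm loc}$.
\end{itemize}
We introduce the majorant
\[
B=\sum_{i=1}^J\omega_i+b,\qquad \omega_i(x)=\omega(x-x_i),\qquad b(x)=\frac1{1+(x-x_J)_+}.
\]
It is bounded, and $B(x)\asymp B(y)$ for $|x-y|\le1$.

\begin{lemma}\label{lem:B}
We have $u+|u'|+\omega*u\lesssim B$. Moreover, $\Pi(x_j)\asymp\eps j$ for $1\le j\le J$, and $J\asymp1/\eps$. Finally, for all $x\in\R$,
\begin{equation}\label{Pifar}
\Pi(x)=\frac2\pi\int_1^\infty\!\!\int_1^\infty\frac{u(x+p)\,u(x-q)}{(p+q)^3}\dd p\dd q+O\bigl(B(x)^2\bigr).
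\end{equation}
\end{lemma}

\begin{proof}
Let $S=\{u>1/2\}$. From $u^2\le u/2+C\mathbf 1_S$ and \eqref{fix} we get $u\le\frac12K*u+CK*\mathbf 1_S$. We iterate this inequality and use $K_{1/2}=K+\frac12K*K_{1/2}$ to obtain
\[
u+K*u\lesssim K_{1/2}*\mathbf 1_S .
\]
By (a) and (b), $S$ lies in a bounded neighborhood of $\{x_1,\dots,x_J\}\cup(-\infty,x_J]$. The right-hand side is hence $\lesssim B$ by \eqref{kernel}. Since $|u'|=2|K*(uu')|\lesssim K*u$ and $\omega\lesssim K$, the first claim follows.

Recall that $\Pi(x_j)=\eps\int_{x_j}^\infty(u')^2$. By (C), each interval $[x_i,x_i+1]$ contributes at least a fixed positive amount to the integral. Conversely, for $x\ge x_j$ we have $B(x)\lesssim\sum_{i\le j}\omega_i(x)+1/(1+x-x_j)$, so that $\int_{x_j}^\infty B^2\lesssim j$. This proves $\Pi(x_j)\asymp\eps j$. As $|\Pi'|\lesssim\eps$, we have $\Pi(x_J)\to1/48$, and so $J\asymp1/\eps$.

For \eqref{Pifar} we use the bounds
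\[
u(x)\lesssim B(x),\qquad |\Delta_\pm(p)|\lesssim p\,B(x)\quad(p\le1),\qquad \int_1^\infty \frac{u(x\pm p)}{p^2}\dd p\lesssim B(x).
\]
They show that the local terms in \eqref{Pi} and the regions $p\le1$ or $q\le1$ contribute $O(B(x)^2)$. The same is true of the terms containing $u(x)$ in the region $p,q>1$.
\end{proof}

\subsection{Spacing of the crests}
For $j<J$ let $X=(x_j+x_{j+1})/2$. Since $\Pi$ is monotone, $\Pi(X)\asymp\eps j$. We define
\[
W_+(v)=\int_1^\infty \frac{v(X+p)}{p^{4/3}}\dd p,\qquad W_-(v)=\int_1^\infty\frac{v(X-q)}{q^{5/3}}\dd q .
\]
As $(p+q)^3\ge p^{4/3}q^{5/3}$, the double integral in \eqref{Pifar} at $x=X$ is at most $W_+(u)\,W_-(u)$.

\begin{lemma}\label{lem:W}
Let $j=j_n$ and $\lambda=\lambda_n$ satisfy $\eps j\to0$, $\lambda\to\infty$ and $\lambda\lesssim\eps^{-1/3}$. Suppose that $d_i\ge\lambda\,(j/i)^{1/3}$ for all $i<J$. Then
\[
B(X)\lesssim\lambda^{-2},\qquad W_-(u)\lesssim\lambda^{-5/3},\qquad W_+(u)\lesssim\lambda^{-1}d_j^{-1/3}+\lambda^{-2}.
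\]
\end{lemma}

\begin{proof}
Let $r_i=|x_i-X|$. We sum the lower bounds for the gaps and use $j/m\ge1/(m-j+1)$ for $m\ge j$. This gives
\begin{equation}\label{ri}
r_i\ge \tfrac12d_j+\lambda(j-i)\quad(i\le j),\qquad r_i\ge\tfrac12\lambda\,(i-j)^{2/3}\quad(j<i\le J).
\end{equation}
In particular $r_J\gtrsim\lambda\,\eps^{-2/3}\gtrsim\lambda^3$, and therefore $B(X)\le\sum_ir_i^{-2}+r_J^{-1}\lesssim\lambda^{-2}$.

Splitting the integrals at distance $r_i/2$ from $x_i$, we find
\begin{equation}\label{Wi}
\begin{aligned}
W_+(\omega_i)&\lesssim r_i^{-4/3}\quad(i\le j),& W_+(\omega_i)&\lesssim r_i^{-2}\quad(i>j),& W_+(b)&\lesssim r_J^{-1},\\
W_-(\omega_i)&\lesssim r_i^{-5/3}\quad(\text{all }i),& W_-(b)&\lesssim r_J^{-2/3}.
\end{aligned}
\end{equation}
The remaining claims follow by summation from $u\lesssim B$, \eqref{ri} and $d_j\ge\lambda$.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $d_j\asymp(\eps j)^{-1/3}$ uniformly for $1\le j<J$.
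\end{lemma}

\begin{proof}
Suppose that $\tau=\min_{i<J}d_i(\eps i)^{1/3}$ tends to zero along a subsequence, and let the minimum be attained at $j$. Since $d_j\ge1$, we have $\eps j\to0$. Thus $d_j\to\infty$ by (c). By minimality, Lemma \ref{lem:W} applies with $\lambda=d_j$. The function $u$ is positive, and it exceeds $1$ on intervals of fixed length around $x_j$ and $x_{j+1}$. Hence \eqref{Pifar} gives
\[
\Pi(X)\ge C^{-1}d_j^{-3}-C\,d_j^{-4}.
\]
This contradicts $\Pi(X)\lesssim\eps j=\tau^3d_j^{-3}$ and proves the lower bound.

Now suppose that $d_j(\eps j)^{1/3}\to\infty$ for some $j=j_n$ along a subsequence. Since $\eps j\lesssim1$, we have $d_j\to\infty$, and so $\eps j\to0$ by (c). Thanks to the lower bound, Lemma \ref{lem:W} applies with some $\lambda\asymp(\eps j)^{-1/3}$. With \eqref{Pifar} we obtain
\[
\lambda^{-3}\asymp\Pi(X)\lesssim\lambda^{-3}\bigl((\lambda/d_j)^{1/3}+\lambda^{-2/3}\bigr)=o(\lambda^{-3}),
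\]
which is again a contradiction.
\end{proof}

\subsection{The leading edge and the modulated wave train}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:lim}]
Since $J\to\infty$ and $\Pi(x_j)\asymp\eps j$, each fixed crest is well defined, and $u(x_j+\cdot)\to U_0$ by (c). Put $\Lambda=\eps^{-1/3}$. By Lemma \ref{lem:gap}, every subsequence has a further subsequence along which $x_i/\Lambda\to s_i$ for all $i$, where $s_1=0$ and $s_i-s_{i+1}\asymp i^{-1/3}$. In view of Proposition \ref{prop:CM} it suffices to verify \eqref{CM}.

We fix $j$, allow constants to depend on it, and compute the limit of $\Lambda^3\Pi(X)$ in two ways. Lemma \ref{lem:W} applies with $\lambda\asymp\Lambda$.

First, $\Lambda^3\Pi(X)=\int_X^\infty(u')^2$. Each window $|x-x_i|\le T$ with $i\le j$ contributes $\int_{-T}^T(U_0')^2$ in the limit. On the rest of $[X,\infty)$ we use $|u'(x)|\lesssim\sum_{i\le j}\omega_i(x)+1/(x-x_{j+1})$, which gives a contribution $O(T^{-3}+\Lambda^{-1})$. Hence $\Lambda^3\Pi(X)\to\pi j$.

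Second, let $N>j$ and write $u=u^\flat+u^\sharp$, where $u^\flat$ is the restriction of $u$ to the windows $|x-x_i|\le T$ with $i\le N$. Then
\[
0\le u^\sharp\lesssim\sum_{i\le N}\omega_i\,\mathbf 1_{\{|x-x_i|>T\}}+\sum_{i>N}\omega_i+b .
\]
For the truncated terms, the bounds $r_i^{-4/3}$ and $r_i^{-5/3}$ in \eqref{Wi} gain a factor $1/T$, up to an error $O(r_i^{-2})$. With \eqref{ri} we infer that
\[
\limsup_{n\to\infty}\bigl(\Lambda^{4/3}W_+(u^\sharp)+\Lambda^{5/3}W_-(u^\sharp)\bigr)\lesssim T^{-1}+(N-j)^{-1/9}.
\]
Both $\Lambda^{4/3}W_+(u)$ and $\Lambda^{5/3}W_-(u)$ are bounded, and $\Lambda^3B(X)^2\to0$. So the terms involving $u^\sharp$ contribute arbitrarily little to $\Lambda^3\Pi(X)$ in \eqref{Pifar} when $T$ and $N$ are large. The contribution of $u^\flat$ converges to
\[
\frac2\pi\Bigl(\int_{-T}^TU_0\Bigr)^2\sum_{i\le j<l\le N}\frac1{(s_i-s_l)^3}.
\]
Letting $T,N\to\infty$, we obtain $\pi j=8\pi\sum_{i\le j<l}(s_i-s_l)^{-3}$, which is \eqref{CM}.
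\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:lim}]
The functions $Y\mapsto\Pi(Y/\eps)$ are nonincreasing and uniformly Lipschitz, with values in $[0,1/6]$. Let $P$ be a locally uniform limit along a subsequence. Since $\Pi(0)=\Pi(x_1)\lesssim\eps$, we have $P=0$ on $[0,\infty)$. Lemma \ref{lem:gap} gives $\eps|x_j|\lesssim(\eps j)^{2/3}$, while $\Pi(x_j)\gtrsim\eps j$. Choosing $j=\lfloor\eta/\eps\rfloor$ with arbitrarily small $\eta>0$, we see that $P>0$ on $(-\infty,0)$.

Define the continuous function $h$ on $[0,1/6]$ by $h(k^3/6)=k(1-k^2)/2$. By Lemma \ref{lem:Pi}, the integral of $(U_k')^2$ over one period, or over $\R$ if $k=0$, is at most $\pi$. Hence (C) implies, for each $T>0$,
\[
\limsup_{n\to\infty}\ \sup_{x\in\R}\Bigl|\frac1T\int_x^{x+T}(u')^2-h(\Pi(x))\Bigr|\le\frac\pi T .
\]
We integrate $\Pi'=-\eps(u')^2$ over consecutive intervals of length $T$, and let first $n\to\infty$ and then $T\to\infty$. This gives $P'=-h(P)$. On $(-\infty,0)$ the positive function $k=(6P)^{1/3}$ therefore solves $(k^2)'=-2(1-k^2)$ with $k(0)=0$. It follows that $k=\kappa$.

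The limit is thus unique. By monotonicity, and since $\kappa(-\infty)=1$, the convergence is uniform:
\[
\sup_{x\in\R}\,\bigl|\Pi(x)-\kappa(\eps x)^3/6\bigr|\to0 .
\]
The claim now follows from (C) by contradiction. Here we use that $U_k$ depends continuously on $k\in[0,1]$, locally uniformly in $x$, and that zero is a limit of translates of $U_0$.
\end{proof}

\section{Proofs of the auxiliary propositions}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Fix $n$ and an even cutoff $\theta_n\in C_c^\infty$ with $0\le\theta_n\le1$ and $\theta_n=1$ on $[-2n,2n]$. Let $\gamma$ be the centered Gaussian density of variance $\delta$, and put $\tilde\ell=(\theta_n\ell)*\gamma$. This function is entire, it has the symmetry in (H1), and it tends to $\theta_n\ell$ in $\sA$ as $\delta\to0$. For $\xi\ge0$,
\[
\im\tilde\ell(\xi)=\int_0^\infty\theta_n(t)\im\ell(t)\,\bigl(\gamma(\xi-t)-\gamma(\xi+t)\bigr)\dd t\ge0 .
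\]
Let $Z$ be a Taylor polynomial at zero of $\tilde\ell-\tilde\ell(0)$ with $|Z'-\tilde\ell'|\le\delta$ on $[-2n,2n]$. Since $\tilde\ell(0)$ is real, we have $\xi\im Z(\xi)\ge-\delta\xi^2$ on this interval. Set
\[
\ell_n(\xi)=Z(\xi)+2\iu\delta\xi+\iu\Bigl(\frac{2\xi}{3n}\Bigr)^{2m+1}.
\]
Then $\sigma_n\ge\delta\xi^2$ for $|\xi|\le2n$.

We first choose $\delta$ so small that $\xi\im Z\ge\sigma/2$ for $1/n\le|\xi|\le2n$, that $\|\tilde\ell-\theta_n\ell\|_{\sA}\le1/n$, and that $Z+2\iu\delta\xi-\tilde\ell$ has norm at most $1/n$ in $C^1([-n,n])$. We then choose $m$ so large that $2m+1>\deg Z$, that the last term in $\ell_n$ has norm at most $1/n$ in $C^1([-n,n])$, and that $\sigma_n\ge\xi^2+|\xi|^\alpha$ for $|\xi|\ge2n$.

Now \eqref{adm} holds. We have $\theta\ell_n\to\theta\ell$ in $\sA$, because $\|\theta v\|_{\sA}\le C_\theta\|v\|_{C^1(\operatorname{supp}\theta)}$. The symmetry of $\ell_n$ means that it is a real polynomial in $\iu\xi$.
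\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AT}]
We combine the auxiliary function of \cite{AT} with the Liouville argument of \cite{BCN}. Let $u\not\equiv0$. Then $u\gtrsim\omega$ by \eqref{kernel} and \eqref{fix}. Let $U>0$ be the Poisson extension of $u$ to the half plane $y\ge0$, and let $V$ be a harmonic conjugate. We have $|\nabla U|=|\nabla V|\lesssim1/(1+y)$, and $U_y=(1-U)U$ on $y=0$.

The function $w=U_x+UV$ is harmonic, and the Cauchy--Riemann equations give $w_y=(1-U)w$ on $y=0$. Thus $\psi=w/U$ satisfies $\operatorname{div}(U^2\nabla\psi)=0$, with $\psi_y=0$ on the boundary. On the half disc of radius $2R$, $R\geq1$, we have
\[
U\,|\psi-V(0,R)|\lesssim1+\Bigl|\log\frac{1+y}{1+R}\Bigr|,
\]
and the square of the right-hand side has integral $O(R^2)$. Let $\zeta$ be a standard cutoff between the radii $R$ and $2R$. Testing with $\zeta^2(\psi-V(0,R))$ gives
\[
\int\zeta^2U^2|\nabla\psi|^2\lesssim\Bigl(\int_{R^2\le x^2+y^2\le4R^2}\zeta^2U^2|\nabla\psi|^2\Bigr)^{1/2}.
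\]
This shows first that $\int U^2|\nabla\psi|^2$ is finite and then that it is zero. After adding a constant to $V$ we therefore have $w=0$.

With $F=U+\iu V$, this says that $F'-\iu F^2/2$ has zero real part, so it is constant. For $v=V(\cdot,0)$ we obtain
\[
u'=-uv,\qquad v'=u^2-u,\qquad (u-1)^2+v^2=r^2
\]
with a constant $r\ge0$. The function $\eta=1/u$ then solves
\[
\eta''=1-(1-r^2)\eta,\qquad (\eta')^2=2\eta-1-(1-r^2)\eta^2 .
\]
If $r>1$, then $\eta$ grows exponentially in at least one direction, which contradicts $u\gtrsim\omega$. If $r\le1$, then $u$ is a translate of $U_k$ with $k^2=1-r^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CM}]
We first recall a known sum rule \cite{BR}, which is the analogue of Calogero's identity for Hermite zeros \cite{Cal}. The function $w=\Ai'/\Ai$ solves $w'+w^2=z$. Comparing coefficients gives
\[
w(z_j+t)=\frac1t+\frac{z_j}3\,t+\frac14\,t^2+O(t^3).
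\]
By the Hadamard factorization of $\Ai$, the coefficient of $t^2$ equals $\sum_{l\ne j}(z_j-z_l)^{-3}$. Summing over the first $j$ zeros and using antisymmetry, we see that $\tilde s_j=2^{1/3}z_j$ satisfies \eqref{CM}. The classical asymptotics of the zeros give $\tilde s_j-\tilde s_{j+1}\asymp j^{-1/3}$.

Let $e_m=(s_m-s_{m+1})-(\tilde s_m-\tilde s_{m+1})$, so that $|e_m|\lesssim m^{-1/3}$. For $i<l$, the mean value theorem gives
\[
(\tilde s_i-\tilde s_l)^{-3}-(s_i-s_l)^{-3}=c_{il}\sum_{m=i}^{l-1}e_m,\qquad c_{il}\asymp\frac{l^{4/3}}{(l-i)^4}.
\]
Subtracting the two versions of \eqref{CM}, we find $\sum_mM_{jm}e_m=0$ for all $j$, where
\[
M_{jm}=\sum_{i\le\min(j,m)}\ \sum_{l>\max(j,m)}c_{il}\lesssim\frac{(jm)^{2/3}}{(1+|j-m|)^2}.
\]
The last bound follows by direct summation. For $j\le m\le2j$ the sum is $O(j^{4/3}(1+m-j)^{-2})$, and for $m>2j$ it is $O(j\,m^{-5/3})$.

Let $\zeta_j=\min\{1,(2-j/R)_+\}$. We multiply the $j$th equation by $\zeta_j^2e_j$, sum over $j$ and symmetrize, which gives
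\[
\sum_{i<l}c_{il}\Bigl(\sum_{m=i}^{l-1}\zeta_me_m\Bigr)^2=-\frac12\sum_{j,m}M_{jm}(\zeta_j-\zeta_m)^2e_je_m .
\]
On the left we keep only the terms with $l=i+1$. With $\mathcal E(R)=\sum_{j\le R}j^{4/3}e_j^2$ and $\mathcal S(R)=\sum_{j\le R}j^{2/3}|e_j|$ we obtain
\[
\mathcal E(R)\lesssim R^{-2}\,\mathcal S(4R)^2+\mathcal S(2R)\sum_{m>4R}m^{-4/3}|e_m| .
\]
Suppose that $\mathcal E(R)\lesssim R^a$ for some $0<a<3$. Then $\mathcal S(R)\lesssim R^{(a+1)/2}$ by the Cauchy--Schwarz inequality, and a dyadic decomposition bounds the last sum by $CR^{(a+1)/2-2}$. Hence $\mathcal E(R)\lesssim R^{a-1}$. We start from $a=5/3$ and apply this improvement twice to get $\mathcal E(R)\lesssim R^{-1/3}$. As $\mathcal E$ is nondecreasing, all $e_m$ vanish.
\end{proof}

\end{document}
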